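# Sharp complexity bounds for intersections and unions of confocal paraboloids and ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Castro, Mérigot and Thibert proved that an intersection of $N$ confocal solid paraboloids in $\mathbb R^3$ has complexity $O(N)$. We determine the worst case in every higher dimension: it is $\Theta(N^{\lceil d/2\rceil})$ for all $d\ge4$. The maximum number of vertices is exactly $2\binom{N-2}{2}$ in $\mathbb R^4$ and $2\binom{N-2}{3}$ in $\mathbb R^5$. In $\mathbb R^3$ we find the exact maximum numbers of vertices, edges and regions for unions of paraboloids, and for unions and intersections of ellipsoids of any prescribed eccentricity. The maximum number of vertices is $(N-1)(N-2)$ in each case. We also answer negatively their question whether the power diagram associated with an intersection of paraboloids has linear size.

## 1. Introduction

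### Setting

Let $d\ge3$, let $B$ be the closed unit ball of $\mathbb R^d$, and let $S=\partial B$. A solid quadric of revolution with a focus at the origin, axis $y\in S$, parameter $\lambda>0$ and eccentricity $e\in(0,1]$ has radial function $\lambda/(1-e\langle y,u\rangle)$. It is a paraboloid if $e=1$ and an ellipsoid if $e<1$. The reciprocal of the radial function is the restriction to $S$ of the affine function
$$f_w(x)=|w|/e+\langle w,x\rangle,\qquad w=-ey/\lambda .$$
For fixed $e$, every $w\in\mathbb R^d\setminus\{0\}$ occurs.

Take $N$ such solids, with functions $f_1,\dots,f_N$. Put $\sigma=+1$ for their intersection and $\sigma=-1$ for their union, and let $g_i=\sigma f_i$. The *active set* $A(x)$ consists of the indices $i$ maximizing $g_i(x)$. The polyhedra $P_i=\{x:i\in A(x)\}$ form the power diagram used in [CMT].

The boundary of the intersection or union is described by the *spherical diagram*, whose faces are the connected components of the sets $\{u\in S:A(u)=I\}$. Its *vertices* are the points of $S$ on the 1-skeleton of the power diagram. For $d=3$ we call its two-dimensional faces *regions*. These definitions make sense for arbitrary affine functions $g_i$, and the spherical diagram is then called a *Möbius diagram*.

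Paraboloid diagrams are weighted Voronoi diagrams. If $x,x_i\in\mathbb R^{d-1}$ are the stereographic images of $u,y_i$, then
$$1-\langle y_i,u\rangle=\frac{2|x-x_i|^2}{(1+|x|^2)(1+|x_i|^2)}.\tag{1}$$
So unions correspond to nearest-site, and intersections to farthest-site, multiplicatively weighted Voronoi diagrams in $\mathbb R^{d-1}\cup\{\infty\}$.

### Previous results

* In $\mathbb R^3$, de Castro, Mérigot and Thibert [CMT] proved that an intersection of paraboloids has complexity $O(N)$, with at most $2N-4$ vertices. They proved an $\Omega(N^2)$ bound for ellipsoids with freely chosen eccentricities. They left open the complexity of a union of paraboloids, and asked whether the power diagram of an intersection of paraboloids has size $O(N)$.
* Aurenhammer and Edelsbrunner [AE] proved that planar multiplicatively weighted Voronoi diagrams have worst-case complexity $\Theta(N^2)$. By (1), this already gives the order of magnitude for unions of paraboloids in $\mathbb R^3$.
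* Möbius diagrams have complexity $O(N^{\lceil d/2\rceil})$ by the bound for power diagrams [Au]. Boissonnat and Karavelas [BK] proved that this order is attained; see [KT] for a refinement.

The last lower bound does not apply to intersections of paraboloids, as the case $d=3$ shows. For these, equal parameters and inscribed cyclic polytopes give $\Omega(N^{\lfloor d/2\rfloor})$. This leaves a gap of a factor $N$ in every odd dimension $d\ge5$.

### New results

Let $V_d(N;e,\sigma)$ be the maximum number of vertices over all families of $N$ solids of eccentricity $e$. Put
$$p=\lfloor d/2\rfloor,\qquad r=\lceil d/2\rceil,\qquad b_d(N)=\binom{N-p}{r}.$$

**Theorem 1 (intersections of paraboloids).** For $d\in\{3,4,5\}$ and $N\ge d$,
$$V_d(N;1,+1)=2\binom{N-2}{d-2}.$$

**Theorem 2 (all dimensions).** Let $d\ge3$, $N\ge d+2$, $e\in(0,1]$ and $\sigma=\pm1$, with $(d,e,\sigma)\ne(3,1,+1)$. Then
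$$2\,b_d(N)\le V_d(N;e,\sigma)\le 2(d-1)\,b_d(N).$$

Thus the worst-case complexity is $\Theta(N^{\lceil d/2\rceil})$ for every dimension, eccentricity and operation. The linear case of [CMT] is the only exception.

**Theorem 3 (the other cases in $\mathbb R^3$).** Let $d=3$, $N\ge3$ and $b=\binom{N-1}{2}$. Every Möbius diagram of $N$ functions has at most $2b=(N-1)(N-2)$ vertices. A generic one has at most $3b$ edges and $b+2$ regions. For every $(e,\sigma)\neq(1,+1)$, a generic family of eccentricity $e$ attains all three bounds.

Genericity is defined in Section 2. For intersections in $\mathbb R^3$, the maximum therefore jumps from $2N-4$ to $(N-1)(N-2)$ as soon as the common eccentricity drops below $1$.

**Theorem 4 (the question of [CMT]).** For every $N\ge4$ there is a generic family of $N$ paraboloids in $\mathbb R^3$, all appearing on the boundary of their intersection, whose power diagram has at least $\binom{N-2}{2}$ vertices inside $B$. Moreover, every two of its cells share a two-dimensional face meeting $B$.

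The upper bound for $d=3$ in Theorem 1 is that of [CMT]. To my knowledge, the other exact values, the order of magnitude for intersections of paraboloids in odd dimensions $d\ge5$, and Theorem 4 are new.

We use two classical results.

* **Nerve theorem** (see [BKRR]). The nerve of a finite family of compact convex sets is homotopy equivalent to their union.
* **Upper Bound Theorem** [Mc]. A $(d+1)$-polytope with at most $N$ vertices has at most $\binom{N-p-1}{r}+\binom{N-r-1}{p}$ facets.

## 2. Genericity and a counting formula

Write $g_i(x)=c_i+\langle a_i,x\rangle$. Let $L_I$ be the flat on which all $g_i$, $i\in I$, agree. The family is *generic* if:

* **(G1)** any $d+1$ or fewer of the $a_i$ are affinely independent, and so are any $d+2$ of the points $(c_i,a_i)\in\mathbb R^{d+1}$;
* **(G2)** for $2\le|I|\le d+1$, the distance from the origin to $L_I$ is not $1$.

In that case $\dim L_I=d+1-|I|$ for $1\le |I|\le d+1$, and $L_I$ is empty for larger $I$. Points of $S$ have at most $d$ active indices, and the vertices are those with exactly $d$.

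For fixed $e$, generic families are dense in the connected parameter space $(\mathbb R^d\setminus\{0\})^N$. Indeed, after clearing denominators, each condition asks that a real-analytic function be nonzero, and none of these functions vanishes identically. For (G1), the cone $\{(|w|/e,w)\}$ lies in no hyperplane. For (G2), $L_I$ contains the origin when the $|w_i|$ are all equal.

Until Section 3.4 the family is generic, and $V$ denotes its number of vertices. Let
$$K=\{I:\ I\subseteq A(x)\text{ for some }x\in B\}.$$
This is the nerve of the cover of $B$ by the sets $P_i\cap B$, so it is contractible. Let $n_j$ be the number of $j$-element sets in $K$, with $n_0=1$, and put $h=n_1\le N$. Then
$$\sum_{j=0}^{d+1}(-1)^jn_j=0.\tag{2}$$

**Lemma 5.** $V=2n_d-(d+1)n_{d+1}$.

*Proof.* Let $I\in K$ with $|I|=d$. The set $C_I=B\cap\bigcap_{i\in I}P_i$ is a nonempty compact convex subset of the line $L_I$. A point $x\in C_I$ is of one of three types.

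1. It is interior to $B$ and $A(x)=I$. Then $C_I$ extends to both sides of $x$.
2. It is interior to $B$ and $A(x)=I\cup\{j\}$ with $j\notin I$. By (G1), $g_j-g_i$ is nonconstant on $L_I$ for $i\in I$, so $C_I$ extends to exactly one side.
3. It lies on $S$. By (G2), $A(x)=I$ and $L_I$ crosses $S$ transversally, so again $C_I$ extends to exactly one side.

Hence $C_I$ is a segment with two distinct endpoints. Each vertex of the spherical diagram is an endpoint of exactly one such segment. Each of the $n_{d+1}$ points of $B$ with $d+1$ active indices is an endpoint of exactly $d+1$. Counting endpoints gives the formula. ∎

## 3. Upper bounds

### 3.1 Arbitrary dimension

**Proposition 6.** If $N\ge d+2$, then $V\le2(d-1)b_d(N)$.

*Proof.* By (G1), $Q=\operatorname{conv}\{(c_i,a_i)\}$ is a simplicial $(d+1)$-polytope. Let $M$ be its number of facets. The set $A(x)$ indexes the vertices of the face of $Q$ on which $\langle(1,x),\cdot\rangle$ is maximal. So $K$ is a subcomplex of $\partial Q$.

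Consider the rational boundary map from $(d-1)$-chains to $(d-2)$-chains. Since $K$ is acyclic and has dimension at most $d$, the kernel of this map on $K$ has dimension $n_{d+1}$. Its rank on $K$ is therefore $n_d-n_{d+1}$.

The $d$-sphere $\partial Q$ has $(d+1)M/2$ faces of dimension $d-1$, and there the kernel has dimension $M-1$. So the rank on $\partial Q$ is $(d-1)M/2+1$. Restriction cannot increase rank, and Lemma 5 gives
$$V\le2(n_d-n_{d+1})\le(d-1)M+2 .$$
Since $b_d(N)=\binom{N-p-1}{r}+\binom{N-p-1}{r-1}$, each of the two terms in the Upper Bound Theorem is less than $b_d(N)$. Hence $M\le2b_d(N)-2$, and the result follows. ∎

### 3.2 Dimension three

**Proposition 7.** Let $d=3$, $N\ge3$ and $b=\binom{N-1}2$. The numbers of vertices, edges and regions satisfy $V\le2b$, $E\le3b$ and $F\le b+2$. If $V=2b$, all three are equalities.

*Proof.* The vertices and edges form a trivalent graph on $S$, together with some number $\ell$ of circles without vertices. Let $c$ be the total number of connected components. We may assume $c\ge1$. Counting degrees and applying Euler's formula,
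$$E=3V/2+\ell,\qquad F=V/2+c+1.\tag{3}$$
Let $m_2=\binom h2-n_2$ be the number of nonadjacent pairs of vertices of $K$. By Lemma 5 and (2),
$$V/2=n_2-h+1-n_4\le\binom{h-1}{2}-m_2.\tag{4}$$

We claim that $m_2\ge c-1$. For a region $\Phi$, let $\kappa(\Phi)$ be the number of components of $S\setminus\Phi$. Additivity of the Euler characteristic gives $V-3V/2+\sum_\Phi(2-\kappa(\Phi))=2$. With (3), this yields
$$\sum_\Phi(\kappa(\Phi)-1)=c-1 .$$

Let $\Phi$ have active index $i$. Every component $D$ of $S\setminus\Phi$ contains a boundary point of $\Phi$, and some index $j=j(D)\ne i$ is active there. The cap $S\cap\{g_j\ge g_i\}$ is connected and misses $\Phi$, so it lies in $D$. In particular, distinct components $D,D'$ give distinct indices $j,j'$.

Moreover $\{j,j'\}\notin K$. Otherwise the intersection of the half-spaces $\{g_j\ge g_i\}$ and $\{g_{j'}\ge g_i\}$ would contain a point of $B$. It would then contain a line through that point, and hence a point of $S$ lying in both caps.

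The pair $\{j,j'\}$ cannot also arise from another region $\Phi'$. The closure of $\Phi'$ is connected and misses $\Phi$. But it would contain a point where $j$ is active and a point where $j'$ is active, and these lie in $D$ and $D'$ respectively. Therefore $m_2\ge\sum_\Phi\binom{\kappa(\Phi)}2\ge c-1$, as claimed.

By (4), $V/2+c-1\le b$. This gives $V\le2b$ and $F\le b+2$. If $V>0$, then $\ell\le c-1$ and so $E\le3b$. If $V=0$, then $E=c\le b+1\le3b$. Finally, $V=2b$ forces $c=1$ and $\ell=0$, and (3) gives the other two equalities. ∎

### 3.3 Intersections of paraboloids

For these diagrams the numbers $n_j$ satisfy a second linear relation.

**Lemma 8.** Let $e=1$, $\sigma=+1$ and $N\ge2$. For every $i$, the complex $K-i=\{I\in K:i\notin I\}$ is contractible. Consequently,
$$\sum_j(-1)^j\,j\,n_j=0.\tag{5}$$

*Proof.* The complex $K-i$ is the nerve of the sets $P_j\cap B$ with $j\ne i$. Their union equals
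$$\bigcup_{j\ne i}\big(B\cap\{f_j\ge f_i\}\big).$$
Each set in this last union is convex and contains $y_i$, because $f_i(y_i)=0\le f_j(y_i)$. So the union is star-shaped, and $K-i$ is contractible.

Comparing the Euler characteristics of $K$ and $K-i$ gives $\sum_{I\in K,\,I\ni i}(-1)^{|I|}=0$. Summing over $i$ gives (5). ∎

**Proposition 9.** If $e=1$, $\sigma=+1$, $d\in\{3,4,5\}$ and $N\ge d$, then $V\le2\binom{N-2}{d-2}$. For $d=3$ we have $V=2h-4$.

*Proof.* Subtracting $d-1$ times (2) from (5) gives
$$n_d-2n_{d+1}=R,\qquad\text{where } R=\sum_{j=0}^{d-2}(-1)^{d-j}(d-1-j)\,n_j .$$
By Lemma 5, $V=2R-(d-3)n_{d+1}$. For $d=3$ this reads $V=2h-4$.

For $d=4,5$ we may assume $h\ge d$, since otherwise $V=0$. If $d=4$, then
$$R=n_2-2h+3\le\binom h2-2h+3=\binom{h-2}2 .$$
If $d=5$, put $m_j=\binom hj-n_j$. Then
$$R=n_3-2n_2+3h-4=\binom{h-2}3-(m_3-2m_2).$$

It remains to show that $m_3\ge2m_2$. The graph of $K$ is connected, and by Lemma 8 it stays connected after deleting any vertex. So all its degrees are at least $2$.

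Any triple of vertices containing a nonadjacent pair is missing from $K$. Give each such triple weight $1$, divided equally among its nonadjacent pairs. A nonadjacent pair $\{i,j\}$ receives $1$ for each common neighbour, and $1/2$ for each vertex adjacent to exactly one of $i,j$. It thus receives at least $(\deg i+\deg j)/2\ge2$. Hence $m_3\ge2m_2$. ∎

### 3.4 Degenerate families

**Lemma 10.** The upper bounds on the number of vertices in Propositions 6, 7 and 9 hold without genericity.

*Proof.* Let $u$ be a vertex of the spherical diagram. Some edge of the power diagram leaves $u$ in a direction $\eta$ with $\langle\eta,u\rangle\ge0$. This is clear if $u$ is interior to an edge. Otherwise it holds because the edge directions at $u$ positively span $\mathbb R^d$.

For small $\delta>0$, the sphere $S'$ of radius $1+\delta$ crosses this edge transversally at a relative interior point $x$ near $u$. Distinct vertices give distinct points $x$. By transversality, the differentials at $x$ of the active functions restricted to $S'$ affinely span the $(d-1)$-dimensional cotangent space.

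Choose a linear function $\xi$ whose differential on $S'$ at $x$ lies in the interior of their convex hull, but not in the convex hull of any $d-1$ of them. Then $\max_i g_i-\xi$ has a strict local minimum on $S'$ at $x$. After a sufficiently small perturbation of the $g_i$, it still has a local minimum near $x$. There the differential of $\xi$ lies in the convex hull of the active differentials, and only indices of $A(x)$ can be active. By continuity and the choice of $\xi$, at least $d$ indices are active.

Choose the perturbation generic with respect to $S'$, keeping paraboloids as paraboloids. The new diagram on $S'$ has at least as many vertices as the original one. All the proofs above apply unchanged to the ball bounded by $S'$, which still contains the axes $y_i$. ∎

## 4. The extremal construction

Earlier constructions, such as those in [AE, CMT], use two groups of sites: one creates many edges and the other cuts them. Here every site does both. When it is inserted, it cuts all edges of a distinguished family twice, and it enlarges that family for the next site. We first do this in a limiting model.

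### 4.1 A model on a cylinder

Put $k=d-2$. A *model function* on the $(d-1)$-manifold $S^1\times\mathbb R^k$ has the form
$$\varphi(v,z)=\beta+\langle a,v\rangle+\langle s,z\rangle,\qquad \beta\in\mathbb R,\ a\in\mathbb R^2,\ s\in\mathbb R^k .$$
We call $s$ its *slope*.

A *regular vertex* of finitely many smooth functions on a $(d-1)$-manifold is a point where exactly $d$ functions are maximal, and their $d-1$ differences with one of them have independent differentials. By the inverse function theorem, regular vertices persist under perturbations that are $C^1$-small on compact sets.

A curve $\gamma:T\to\mathbb R^k$ on an open interval is *cyclic* if the determinants with rows $(1,\gamma(t_0)),\dots,(1,\gamma(t_k))$, for $t_0<\dots<t_k$, are all nonzero and have the same sign.

A class $\mathcal F$ of model functions is *flexible* if there are a cyclic curve $\gamma$ and a nonempty open arc $J\subset S^1$ with the following property. For all $t\in T$ and $v_0\in J$, there is a sequence $\psi_m\in\mathcal F$ with slopes in $\{\gamma(t'):t'>t\}$ such that, pointwise,
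$$\psi_m(v_0,z)\to+\infty,\qquad\psi_m(v,z)\to-\infty\quad\text{for } v\neq v_0 .\tag{6}$$

For $n\ge k+1$, define a family $\mathcal T_n$ of $(k+1)$-element subsets of $[n]=\{1,\dots,n\}$.

* For odd $d$, its members are the unions of $r-1$ disjoint pairs $\{i,i+1\}$.
* For even $d$, its members consist of $1$ together with $r-1$ disjoint pairs $\{i,i+1\}\subset\{2,\dots,n\}$.

This is the standard placing triangulation of a cyclic polytope, and the parity argument below is Gale's [Ga]. There are $\binom{m-j}{j}$ ways to choose $j$ disjoint adjacent pairs among $m$ consecutive integers. Hence
$$|\mathcal T_n|=\binom{n-p}{r-1}=b_d(n+1)-b_d(n).\tag{7}$$

**Lemma 11.** Let $\mathcal F$ be flexible and $n\ge k+1$. There are $\varphi_1,\dots,\varphi_n\in\mathcal F$, with slopes $s_i=\gamma(t_i)$ and $t_1<\dots<t_n$, such that:

1. they have at least $2b_d(n)$ regular vertices;
2. for some $v\in J$, every $I\in\mathcal T_n$ is the active set at some point of $\{v\}\times\mathbb R^k$.

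*Proof.* Any $k+1$ of the slopes are affinely independent. So for $|I|=k+1$, the equations $\varphi_i(v,z)=\varphi_j(v,z)$, $i,j\in I$, have a unique solution $z=z_I(v)$. This solution is an affine function of $v\in\mathbb R^2$.

For $n=k+1$, take any members of $\mathcal F$ with slopes in increasing order on $\gamma$. Both claims hold, since $b_d(k+1)=0$ and $\mathcal T_{k+1}=\{[k+1]\}$.

Suppose that $\varphi_1,\dots,\varphi_n$ have been chosen, and mark $2b_d(n)$ of their regular vertices. By (2) of the lemma and continuity, there is a nondegenerate closed arc $J_0\subset J$ such that $I$ is the active set at $(v,z_I(v))$ for all $v\in J_0$ and $I\in\mathcal T_n$. Let $v_-,v_+$ be its endpoints. Choose an interior point $v_0$ of $J_0$ that is not the first coordinate of a marked vertex.

By (6), we can choose $\varphi_{n+1}\in\mathcal F$, with $t_{n+1}>t_n$, satisfying these finitely many conditions:

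* it is above $\max_{i\le n}\varphi_i$ at the points $(v_0,z_I(v_0))$, $I\in\mathcal T_n$;
* it is below $\max_{i\le n}\varphi_i$ at the points $(v_\pm,z_I(v_\pm))$, $I\in\mathcal T_n$, and at all marked vertices.

*First claim.* The marked vertices remain regular vertices. For $I\in\mathcal T_n$ and $i\in I$, the function
$$v\mapsto(\varphi_{n+1}-\varphi_i)(v,z_I(v))$$
is affine on $\mathbb R^2$, positive at $v_0$ and negative at $v_\pm$. Its zero set is therefore a line crossing $S^1$ transversally at two points of $J_0$. These give two points with active set $I\cup\{n+1\}$.

Both points are regular vertices. The $k$ differences within $I$ have independent differentials, whose common kernel is tangent to the curve $v\mapsto(v,z_I(v))$, $v\in S^1$. The remaining difference has nonzero derivative along this curve. By (7), we now have at least $2b_d(n)+2|\mathcal T_n|=2b_d(n+1)$ regular vertices.

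*Second claim.* We take $v=v_+$. Every member of $\mathcal T_n$ is still an active set over $v_+$.

Let $I\in\mathcal T_{n+1}\setminus\mathcal T_n$. Its last pair is $\{n,n+1\}$. Put $H=I\setminus\{n+1\}$. For each $j\in[n]\setminus H$, an odd number of elements of $H$ exceed $j$, whereas none exceeds $n+1$. Since $\gamma$ is cyclic, the hyperplane through the $s_i$, $i\in H$, strictly separates $s_{n+1}$ from all these $s_j$. So there are $\nu\in\mathbb R^k$ and $\alpha\in\mathbb R$ with
$$\langle s_j,\nu\rangle<\alpha=\langle s_i,\nu\rangle<\langle s_{n+1},\nu\rangle\qquad(i\in H,\ j\in[n]\setminus H).$$

Let $j^*$ be the largest element of $[n]\setminus H$. The block $\{j^*,\dots,n\}$ has even length, so $I'=H\cup\{j^*\}$ belongs to $\mathcal T_n$. Follow the ray $(v_+,z_{I'}(v_+)+\tau\nu)$, $\tau\ge0$. For $\tau>0$, the maximal functions among the first $n$ are exactly those indexed by $H$. For $i\in H$, the difference $\varphi_{n+1}-\varphi_i$ is negative at $\tau=0$ and is affine in $\tau$ with positive slope. At its zero the active set is $I$. ∎

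### 4.2 Realization by quadrics

**Proposition 12.** If $(d,e,\sigma)\ne(3,1,+1)$ and $N\ge d$, some generic family of $N$ solids of eccentricity $e$ has at least $2b_d(N)$ vertices.

*Proof.* Write $\mathbb R^d=\mathbb R^2\times\mathbb R^k$. The map
$$\Theta_\varepsilon(v,z)=\big(\sqrt{1-\varepsilon^2|z|^2}\;v,\ \varepsilon z\big)$$
is a diffeomorphism from $S^1\times\{|z|<1/\varepsilon\}$ onto an open subset of $S$.

We exhibit a flexible class in which every member is a limit, as $\varepsilon\to0$, of functions $\sigma f_w\circ\Theta_\varepsilon$, after subtracting a common function and dividing by a common positive number. These two operations do not change active sets or regular vertices. All error terms below are in $C^1$ on compact sets.

This suffices. The regular vertices given by Lemma 11 persist for small $\varepsilon$, and they persist again under a small generic perturbation of the $w_i$.

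**Case $d\ge4$.** Let $\mathcal F$ consist of all model functions with $|s|=1$. For $\varphi=\beta+\langle a,v\rangle+\langle s,z\rangle$ in $\mathcal F$, take
$$w=\sigma\big(\varepsilon a,\ (1+\sigma e\varepsilon\beta)s\big).$$
Then $|w|=1+\sigma e\varepsilon\beta+O(\varepsilon^2)$, and
$$\sigma f_w\circ\Theta_\varepsilon=\sigma/e+\varepsilon\varphi+O(\varepsilon^2).$$

For flexibility we need a cyclic curve of unit vectors. Put
$$\rho(t)=(1+t^2+\dots+t^{2k-2})^{1/2},\qquad\gamma(t)=(1,t,\dots,t^{k-1})/\rho(t).$$
Since $k\ge2$, the polynomial $\rho^2$ is nonconstant and has simple complex roots. So $\rho$ is not a polynomial, and $\rho^{(k)}$ has no zero on some open interval $T$.

Multiply each row $(1,\gamma(t_i))$ by $\rho(t_i)$. Up to a fixed sign, the determinant becomes the Vandermonde determinant of $t_0,\dots,t_k$ times the divided difference $\rho[t_0,\dots,t_k]$. The latter equals $\rho^{(k)}(t^*)/k!$ for some $t^*\in T$. Hence $\gamma$ is cyclic on $T$.

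For any arc $J$, any $v_0\in J$ and any fixed $t'>t$ in $T$, the functions
$$\psi_m=m^2(\langle v_0,v\rangle-1)+m+\langle\gamma(t'),z\rangle$$
belong to $\mathcal F$ and satisfy (6).

**Case $d=3$.** Here $k=1$. Fix $q\in\mathbb R^2$ with $|q|=1/e$, and let $\mathcal F$ consist of the functions
$$\varphi=\langle a,v-q\rangle+\frac{\sigma s^2}{2e}+sz,\qquad a\in\mathbb R^2,\ s\in\mathbb R.$$
Take $w_0=(-eq,0)$ and $w=(-eq+\sigma\varepsilon^2a,\ \sigma\varepsilon s)$. Then
$$|w|=1+\varepsilon^2\big(s^2/2-\sigma e\langle a,q\rangle\big)+O(\varepsilon^4),$$
and therefore
$$\sigma(f_w-f_{w_0})\circ\Theta_\varepsilon=\varepsilon^2\varphi+O(\varepsilon^4).$$

For flexibility, take $\gamma(t)=t$ on $(0,\infty)$ and
$$J=\{v\in S^1:\ \sigma(\langle q,v\rangle-1)>0\}.$$
This arc is nonempty precisely when $(e,\sigma)\ne(1,+1)$. For $v_0\in J$, put
$$\mu_m=\frac{\sigma m^2/(2e)-m^{3/2}}{\langle q,v_0\rangle-1}.$$
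The member of $\mathcal F$ with $a=\mu_mv_0$ and $s=m$ is
$$\psi_m=\mu_m(\langle v_0,v\rangle-1)+m^{3/2}+mz .$$
Since $\mu_m/m^2$ tends to a positive limit, (6) holds. The slopes exceed any given $t$ for large $m$. ∎

## 5. Proofs of the theorems

By Lemma 10, the upper bounds on vertices apply to all families.

**Theorem 1.** Proposition 9 gives the upper bounds. For $d=4,5$ they are attained by Proposition 12, since $b_4(N)=\binom{N-2}2$ and $b_5(N)=\binom{N-2}3$. For $d=3$, take distinct axes and equal parameters. Then $i$ is the only active index at $-y_i$. A small generic perturbation therefore has $h=N$ and $V=2N-4$. ∎

**Theorem 2.** Combine Propositions 6 and 12. ∎

**Theorem 3.** Combine Propositions 7 and 12, noting that $b_3(N)=\binom{N-1}2$. ∎

**Theorem 4.** Apply the second claim of Lemma 11, with $k=3$, to the flexible class of functions with unit slopes. Fixing $v$, we obtain distinct unit vectors $s_1,\dots,s_N\in\mathbb R^3$, any four affinely independent, and numbers $\beta_i$ with the following property. Each of the $\binom{N-2}2$ quadruples $\{i,i+1,j,j+1\}$ is the active set of the functions $\beta_l+\langle s_l,z\rangle$ at some $z\in\mathbb R^3$.

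Consider the paraboloids in $\mathbb R^3$ with $w_i=(1+\varepsilon\beta_i)s_i$. They satisfy
$$\frac{f_i(\varepsilon z)-1}{\varepsilon}=\beta_i+(1+\varepsilon\beta_i)\langle s_i,z\rangle .$$
For small $\varepsilon>0$, each quadruple therefore gives a simple vertex of the power diagram at distance $O(\varepsilon)$ from the origin.

Every pair $i<j$ lies in such a quadruple: use $\{i,i+1,j-1,j\}$ if $j-i\ge3$, and four consecutive indices otherwise. Any two cells at a simple vertex share a two-dimensional face containing it. So every two cells share such a face meeting $B$.

Finally, as $\varepsilon\to0$ we have $f_i(s_i)\to2$, while $f_j(s_i)\to1+\langle s_j,s_i\rangle<2$ for $j\ne i$. So every paraboloid appears on the boundary of the intersection. All these properties survive a small generic perturbation. ∎

## 6. Consequences and remaining cases

**Algorithms.** The algorithm of [CMT] builds the whole power diagram. On the inputs of Theorem 4 it takes $\Omega(N^2)$ time, although the output has only $2N-4$ vertices. Building only the part of the power diagram inside $B$ would not avoid this.

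**Weighted Voronoi diagrams.** By (1) and Theorem 3, the maximum number of vertices of a planar multiplicatively weighted Voronoi diagram is exactly $(N-1)(N-2)$. This sharpens the $\Theta(N^2)$ bound of [AE]. For the farthest-site diagram in $\mathbb R^D$, the maximum is $2\binom{N-2}{D-1}$ for $D=2,3,4$. It is $\Theta(N^{\lfloor D/2\rfloor+1})$ for every $D\ge3$.

**Remaining cases.** We have not determined the exact maximum for intersections of paraboloids when $d\ge6$, or for the other diagrams when $d\ge4$. In those cases Theorem 2 determines it within a factor $d-1$.

## References

[AE] F. Aurenhammer and H. Edelsbrunner, An optimal algorithm for constructing the weighted Voronoi diagram in the plane, *Pattern Recognition* 17 (1984), 251–257.

[Au] F. Aurenhammer, Power diagrams: properties, algorithms and applications, *SIAM J. Comput.* 16 (1987), 78–96.

[BK] J.-D. Boissonnat and M. I. Karavelas, On the combinatorial complexity of Euclidean Voronoi cells and convex hulls of $d$-dimensional spheres, *Proc. SODA* (2003), 305–312.

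[BKRR] U. Bauer, M. Kerber, F. Roll and A. Rolle, A unified view on the functorial nerve theorem and its variations, *Expo. Math.* 41 (2023).

[CMT] P. M. M. de Castro, Q. Mérigot and B. Thibert, Intersection of paraboloids and application to Minkowski-type problems, arXiv:1403.0062. Journal version: Far-field reflector problem and intersection of paraboloids, *Numer. Math.* 134 (2016).

[Ga] D. Gale, Neighborly and cyclic polytopes, *Proc. Sympos. Pure Math.* 7 (1963), 225–232.

[KT] M. I. Karavelas and E. Tzanaki, Convex hulls of spheres and convex hulls of convex polytopes lying on parallel hyperplanes, arXiv:0911.5086.

[Mc] P. McMullen, The maximum numbers of faces of a convex polytope, *Mathematika* 17 (1970), 179–184.
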